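\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Coag}{Coag}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CDI}{\textsf{CDI}}
\newcommand{\eqd}{\overset{(d)}{=}}

\title{From lookdown processes back to flows of bridges:\\ a short proof of Labb\'e's decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the $\Lambda$-Fleming-Viot process has an infinite sequence of Eves, Labb\'e showed that a $\Lambda$ flow of bridges splits, pathwise and uniquely, into a flow of partitions and a process of Eves. We give a short proof of this theorem. We first observe that the family sizes in the lookdown process are coefficients of its empirical measure in an orthonormal system, which gives their regularity in time. We then build the bridges from the lookdown process by a quantile transform, so that the decomposition becomes an identity in law. Uniqueness follows from a single inequality.

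\medskip
\noindent\textbf{Keywords:} Fleming-Viot process; lookdown process; flow of bridges; flow of partitions; Eves.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be a finite measure on $[0,1]$ with $\Lambda(\{1\})=0$. In the $\Lambda$-coalescent of Pitman~\cite{Pitman} and Sagitov~\cite{Sagitov}, each group of $k\geq2$ blocks among $m$ merges at rate $\int x^{k-2}(1-x)^{m-k}\Lambda(dx)$. Its forward-in-time counterpart is the $\Lambda$-Fleming-Viot process $(\rho_t,t\geq0)$. This is a Feller process of probability measures on $[0,1]$, started from the Lebesgue measure $\ell$, whose law is characterised by the martingale problem of Bertoin and Le Gall~\cite[Theorem~3]{BLG1}. In particular $\rho_t(f):=\int f\,d\rho_t$ is a martingale for each continuous $f$.

The population and its genealogy can be realised together in two ways: by the lookdown process of Donnelly and Kurtz~\cite{DK}, or by the flow of bridges of Bertoin and Le Gall~\cite{BLG1}. The main theorem of Labb\'e~\cite{Labbe} finds the former inside the latter. Our purpose is to give a simpler proof of it. We begin with the objects that appear in its statement.

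\subsection{Flows of partitions}

For a partition $\pi$ of $\N=\{1,2,\ldots\}$, let $\pi(1),\pi(2),\ldots$ be the blocks listed by least element, followed by empty sets if necessary. Write $[n]=\{1,\ldots,n\}$, and $|A|=\lim_n\#(A\cap[n])/n$ for the frequency of $A\subset\N$, if it exists. The $i$-th block of $\Coag(\pi,\pi')$ is $\bigcup_{j\in\pi'(i)}\pi(j)$. Partitions converge when their restrictions to each $[n]$ are eventually constant.

\begin{definition}[Labb\'e~\cite{Labbe}, Foucart~\cite{Foucart}]\label{DefFoP}
A family $\Pi=(\Pi_{s,t},-\infty<s\leq t<\infty)$ of exchangeable random partitions is a \emph{$\Lambda$ flow of partitions} if:
\begin{itemize}
\item $\Pi_{r,t}=\Coag(\Pi_{s,t},\Pi_{r,s})$ a.s., whenever $r<s<t$;
\item the law of $\Pi_{s,t}$ is a function of $t-s$, and partitions over disjoint intervals $(s,t]$ are independent;
\item $(\Pi_{-t,0},t\geq0)$ has the finite-dimensional distributions of the $\Lambda$-coalescent started from singletons.
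\end{itemize}
\end{definition}

The block $\Pi_{s,t}(i)$ is the progeny at time $t$ of the individual at level $i$ at time $s$. If this individual has type $\chi(i)\in[0,1]$, the population at time $t$ is described by
\begin{equation}\label{EqE}
\cE_{s,t}(\Pi,\chi):=\sum_{i\geq1}|\Pi_{s,t}(i)|\,\delta_{\chi(i)}+\Big(1-\sum_{i\geq1}|\Pi_{s,t}(i)|\Big)\ell .
\end{equation}
Statements about all times at once require a good version of the flow. As in~\cite{Labbe}, we use the modification generated by a lookdown graph. We call it \emph{regular} and construct it in Subsection~\ref{SubRegular}.

\subsection{The Eves}

We say that $\Lambda$ is in regime \CDI\ if the $\Lambda$-coalescent has finitely many blocks at positive times; see~\cite{Schweinsberg,BLG3} for the equivalent analytic conditions. An \emph{atom} of a path $(\rho_t,t\geq0)$ is a point $x$ such that $\rho_t(\{x\})>0$ for some $t$. Its extinction time is $\zeta(x):=\sup\{t:\rho_t(\{x\})>0\}$.

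\begin{definition}[Labb\'e~\cite{Labbe}]\label{DefEves}
In regime \CDI, $(\e^i)_{i\geq1}$ is a \emph{sequence of Eves} of $\rho$ if it lists the atoms of $\rho$ and $\zeta(\e^1)>\zeta(\e^2)>\cdots$. Outside regime \CDI, it is a sequence of Eves if for each $i\geq1$
\begin{equation}\label{EqEves}
\lim_{t\to\infty}\frac{\rho_t(\{\e^i\})}{\rho_t([0,1]\setminus\{\e^1,\ldots,\e^{i-1}\})}=1 .
\end{equation}
\end{definition}

There is at most one such sequence. This is clear in regime \CDI. Otherwise (\ref{EqEves}) forces $\e^1,\ldots,\e^k$ to be the $k$ heaviest atoms of $\rho_t$, in this order, for all large $t$. The hypothesis of the theorems is:
\begin{center}
(E)\qquad a c\`adl\`ag $\Lambda$-Fleming-Viot process has a sequence of Eves almost surely.
\end{center}
By~\cite{Labbe}, it holds for instance in the Kingman and Bolthausen-Sznitman cases.

\subsection{The flow of bridges and its decomposition}

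A \emph{bridge} is a random distribution function on $[0,1]$ that vanishes at $0$ and has exchangeable increments. We write $F^{-1}$ for the right-continuous inverse of $F$.

\begin{definition}[Bertoin and Le Gall~\cite{BLG1}]\label{DefFoB}
Let $(F_{s,t},-\infty<s\leq t<\infty)$ be bridges and let $\rho_{s,t}$ be the measure $dF_{s,t}$. They form a \emph{$\Lambda$ flow of bridges} if:
\begin{itemize}
\item $F_{r,t}=F_{s,t}\circ F_{r,s}$ a.s., whenever $r<s<t$;
\item the law of $F_{s,t}$ is a function of $t-s$, and bridges over disjoint intervals $(s,t]$ are independent;
\item $(\rho_{0,t},t\geq0)$ is a $\Lambda$-Fleming-Viot process.
\end{itemize}
\end{definition}

Assume (E) and take such a flow. For each $s$, choose the c\`adl\`ag modification of $(\rho_{s,s+t},t\geq0)$ and call $\e_s=(\e^i_s)_{i\geq1}$ its Eves. Group the Eves of time $t$ according to their ancestors at time $s$:
\begin{equation}\label{EqHat}
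\hat\Pi_{s,t}(i):=\{j\geq1:F_{s,t}^{-1}(\e^j_t)=\e^i_s\},\qquad i\geq1 .
\end{equation}
We prove the two unification theorems of~\cite{Labbe}. The second is the main result of that paper.

\begin{theorem}\label{ThFlow}
Under \textup{(E)}, $\hat\Pi$ is a $\Lambda$ flow of partitions. For each $s$, the Eves $\e^i_s$ are i.i.d.\ uniform on $[0,1]$ and independent of $(\hat\Pi_{r,t},s\leq r\leq t)$.
\end{theorem}

\begin{theorem}\label{ThMain}
Assume \textup{(E)} and replace $\hat\Pi$ by its regular modification. For each $s\in\R$, almost surely
\begin{equation}\label{EqMain}
\cE_{s,t}(\hat\Pi,\e_s)=\rho_{s,t}\quad\text{for all }t\geq s .
\end{equation}
Conversely, let $\Pi'$ be a $\Lambda$ flow of partitions and, for each $s$, let $\chi_s$ be a random sequence of a.s.\ distinct points of $[0,1]$. Suppose that $\cE_{s,t}(\Pi',\chi_s)=\rho_{s,t}$ a.s., for each pair $s\leq t$. Then:
\begin{enumerate}[\upshape(i)]
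\item for each $s$, $\chi_s=\e_s$ almost surely;
\item $\Pi'$ is a modification of $\hat\Pi$, and if $\Pi'$ is regular then almost surely $\Pi'_{s,t}=\hat\Pi_{s,t}$ for all $s\leq t$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the joint law of $\Pi'$ and $\chi_s$. Regular versions are also the convention of~\cite{Labbe} in (ii). Some such convention is needed, since a flow can be altered at an independent random time.

\medskip
We now compare the two proofs. Labb\'e starts from the bridges. He compares the Eves at two different times path by path, proves that $\e_s$ is independent of $\hat\Pi_{s,t}$, and then checks the axioms of a flow. The regularity of the frequencies is established regime by regime, with stopping-time and moment estimates. Uniqueness is obtained by recovering each jump $\hat\Pi_{s-,s}$, which requires that regularity at random starting times. A version of this programme for branching processes appears in~\cite{LabbeCSBP}, and Gufler~\cite{Gufler} has since proved stronger uniform convergence results in the lookdown model.

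Our proof differs in three places.
\begin{enumerate}
\item We start from the lookdown process and construct the bridges (Proposition~\ref{PropCoupling}). In this model the partitions form a flow by construction, and we only need to recognise the Eves at one time. The construction runs Lemma~2 of~\cite{BLG1} in reverse.
\item The frequencies are the coefficients of the empirical measure with respect to orthonormal functions of the initial types. Their regularity follows at once, for every $\Lambda$ (Proposition~\ref{PropFreq}).
\item We recover $\hat\Pi_{s,t}$ at fixed times by one inequality, and never look at its jumps.
\end{enumerate}
No result of~\cite{Labbe} is used. Besides textbook facts, we rely on the Poisson construction of the coalescent and on the convergence theorem of Donnelly and Kurtz (Theorem~\ref{ThDK}). Both are also taken as given in~\cite{Labbe}.

\paragraph{Organisation of the paper.} Section~\ref{SecLD} collects what we need about the lookdown process. Section~\ref{SecEves} identifies its Eves. Section~\ref{SecUnif} contains the coupling and the proofs of the two theorems. The Appendix contains a complement that these proofs do not use.

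\section{The lookdown representation}\label{SecLD}

A \emph{uniform sequence} is a sequence of i.i.d.\ uniform variables on $[0,1]$. Let $a_\pi(j)$ be the index of the block of $\pi$ that contains $j$, so that $a_\pi(j)\leq j$. For a flow $\Pi$ we set $a_{s,t}:=a_{\Pi_{s,t}}$ and $\Pi^{\geq s}:=(\Pi_{r,t},s\leq r\leq t)$. The cocycle property then reads
\[ a_{r,t}=a_{r,s}\circ a_{s,t} . \]

\subsection{Regular flows}\label{SubRegular}

An \emph{event} is a pair $(r,I)$ with $r\in\R$, $I\subset\N$ and $\#I\geq2$. It is \emph{visible on $[n]$} if $\#(I\cap[n])\geq2$. A \emph{lookdown graph} is a set of events with distinct times such that, for each $n$, the times of those visible on $[n]$ do not accumulate in $\R$. Let $a_I$ be the map $a_\pi$ of the partition whose only non-singleton block is $I$. A lookdown graph generates a flow by the rule
\[ a_{s,t}=a_{I_1}\circ\cdots\circ a_{I_m}\quad\text{on }[n], \]
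where $I_1,\ldots,I_m$ come, in chronological order, from the events in $(s,t]$ visible on $[n]$. This flow satisfies the cocycle property for all triples of times. It is also right-continuous: $\Pi_{p,q}\to\Pi_{s,t}$ as $p\downarrow s$ and $q\downarrow t$. A $\Lambda$ flow of partitions is \emph{regular} if it is a.s.\ generated by a lookdown graph.

Let $\beta_x$ be the law of a set containing each integer independently with probability $x$. The \emph{Poisson graph} is the Poisson point process of events with intensity
\[ dr\otimes\Big(\Lambda(\{0\})\sum_{i<j}\delta_{\{i,j\}}+\int_{(0,1)}\beta_x\,x^{-2}\Lambda(dx)\Big). \]
By the Poisson construction of the coalescent (\cite{Pitman}, \cite[Section~4.2.3]{Bertoin}), it generates a $\Lambda$ flow of partitions.

\begin{lemma}\label{LemRegular}
Every $\Lambda$ flow of partitions has a regular modification. It is unique up to indistinguishability, and it is generated by a Poisson graph.
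\end{lemma}

\begin{proof}
Definition~\ref{DefFoP} determines the finite-dimensional distributions, so a $\Lambda$ flow $\Pi$ has those of the Poisson flow. Lookdown graphs form a standard Borel space. The map sending a graph to its flow at rational times is Borel. It is injective, because the event at time $r$ is read from the limit of $\Pi_{p,q}$ as $p\uparrow r$ and $q\downarrow r$. By the Lusin-Souslin theorem~\cite[Corollary~15.2]{Kechris}, its image and its inverse are Borel.

Applying the inverse to $\Pi$ gives a Poisson graph, whose flow $\tilde\Pi$ agrees with $\Pi$ at rational times. Fix $s\leq t$ and rationals $p_k\leq q_k$ with $p_k\downarrow s$ and $q_k\downarrow t$. Then $\tilde\Pi_{s,t}=\lim_k\tilde\Pi_{p_k,q_k}$. The same relation holds a.s.\ for $\Pi$, which has the same law. Hence $\tilde\Pi_{s,t}=\Pi_{s,t}$ a.s. Uniqueness follows from right-continuity.
\end{proof}

\subsection{Empirical measures and frequencies}

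In this subsection $\Pi$ is a regular $\Lambda$ flow and $\xi$ is a uniform sequence independent of $\Pi^{\geq0}$. By stationarity, the results hold from any other fixed starting time. The \emph{lookdown process} is $\xi_t:=\xi\circ a_{0,t}$. At an event $(r,I)$ it jumps to $\xi_{r-}\circ a_I$: the levels in $I$ copy the type at level $\min I$, and the other particles move up, keeping their order.

\begin{theorem}[Donnelly and Kurtz {\cite[Lemmas~3.4, 3.5 and Section~4]{DK}}; see also~\cite{Birkner}]\label{ThDK}
There is a c\`adl\`ag $\Lambda$-Fleming-Viot process $\Xi$ such that, for each continuous $f$ and each $T>0$, almost surely
\[ \lim_{n\to\infty}\ \sup_{0\leq t\leq T}\Big|\frac1n\sum_{j=1}^nf(\xi_t(j))-\Xi_t(f)\Big|=0 . \]
\end{theorem}

This theorem is about weak convergence and does not mention the individual families. We recover them by averaging over the initial types.

\begin{proposition}\label{PropFreq}
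Almost surely, the frequencies $|\Pi_{0,t}(i)|$ exist for all $t\geq0$ and $i\geq1$, they are c\`adl\`ag in $t$, and $\cE_{0,t}(\Pi,\xi)=\Xi_t$ for all $t\geq0$.
\end{proposition}

\begin{proof}
Fix $T>0$ and let $\|\cdot\|$ be the supremum norm on $[0,T]$. Fix a continuous $f$ with $\ell(f)=0$ and $\ell(f^2)=1$, and set
\[ X^n_t(i):=\frac{\#(\Pi_{0,t}(i)\cap[n])}{n},\qquad Z^n_t:=\frac1n\sum_{j=1}^nf(\xi_t(j))=\sum_{i=1}^nX^n_t(i)f(\xi(i)),\qquad Z_t:=\Xi_t(f). \]
We freeze $\Pi^{\geq0}$ and write $\bE$ for integration over $\xi$ alone. By Theorem~\ref{ThDK}, Fubini's theorem and bounded convergence, for almost every frozen flow
\[ \varepsilon_n:=\bE\|Z^n-Z\|\longrightarrow0 . \]
The variables $f(\xi(i))$ are orthonormal, so
\[ X^n_t(i)=\bE\big[Z^n_t\,f(\xi(i))\big]. \]
As $f$ is bounded, the c\`adl\`ag step functions $X^n(i)$ converge uniformly on $[0,T]$. This proves that the frequencies exist and are c\`adl\`ag.

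Now let $k\leq n$. Integrating $Z^n-Z^k$ over $\xi(k+1),\xi(k+2),\ldots$ removes the terms of index $i>k$ from $Z^n$ and leaves $Z^k$ unchanged. The norm of an average is at most the average of the norm, so
\[ \bE\Big\|\sum_{i=1}^kX^n(i)f(\xi(i))-Z^k\Big\|\leq\bE\|Z^n-Z^k\|\leq\varepsilon_n+\varepsilon_k . \]
Let $n\to\infty$ and then $k\to\infty$. The frequencies have sum at most $1$ and $\ell(f)=0$, so a.s.\ the function in the left-hand norm converges at every $t$ to $\cE_{0,t}(\Pi,\xi)(f)-Z_t$. By Fatou's lemma, this limit a.s.\ vanishes on all of $[0,T]$. It remains to take $T\in\N$ and $f(x)=\sqrt2\cos(m\pi x)$, $m\geq1$, since these functions separate probability measures on $[0,1]$.
\end{proof}

The next property is classical~\cite{DK}. We include a proof, which relabels blocks as in~\cite[Lemma~4.3]{Bertoin}.

\begin{lemma}\label{LemIID}
Fix $t\geq0$. Given $(\Xi_r,0\leq r\leq t)$, the variables $\xi_t(j)$, $j\geq1$, are i.i.d.\ with law $\Xi_t$.
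\end{lemma}

\begin{proof}
Let $0=r_0<r_1<\cdots$ and $H_k:=(\Xi_{r_0},\ldots,\Xi_{r_k})$. We show by induction that $\xi_{r_k}$ is exchangeable given $H_k$. This is clear for $k=0$.

The partition $\pi:=\Pi_{r_k,r_{k+1}}$ is independent of $(H_k,\xi_{r_k})$, and $\xi_{r_{k+1}}=\xi_{r_k}\circ a_\pi$. Let $\sigma$ be a finitely supported permutation and let $\pi'$ be the partition into the sets $\sigma^{-1}(\pi(i))$. Then $a_\pi\circ\sigma=\tau\circ a_{\pi'}$ for a finitely supported permutation $\tau$ determined by $\pi$. Conditioning on $\pi$, and then using $\pi'\eqd\pi$, we get
\[ (H_k,\xi_{r_k}\circ\tau,\pi')\eqd(H_k,\xi_{r_k},\pi),\qquad\text{hence}\qquad(H_k,\xi_{r_{k+1}}\circ\sigma)\eqd(H_k,\xi_{r_{k+1}}). \]
The two sequences in the last identity have the same empirical measure $\Xi_{r_{k+1}}$, so $H_k$ can be replaced there by $H_{k+1}$. This completes the induction.

When $r_k=t$, de Finetti's theorem shows that $\xi_t$ is i.i.d.\ with law $\Xi_t$ given $H_k$. A monotone class argument concludes.
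\end{proof}

\section{The Eves}\label{SecEves}

\begin{lemma}\label{LemMeas}
Let $\rho$ be a c\`adl\`ag $\Lambda$-Fleming-Viot process. Almost surely, $t\mapsto\rho_t(\{x\})$ is right-continuous for every $x$. Up to a null set, the existence of the Eves is a Borel condition on $(\rho_q,q\in\Q_+)$, and the Eves are a Borel function of this family. The condition and the function are the same for all versions of $\rho$.
\end{lemma}

\begin{proof}
The process $\rho$ has the law of $\Xi$. By the transfer theorem~\cite[Corollary~6.11]{Kallenberg}, an extension of the probability space carries a Poisson graph and an independent uniform sequence for which $\rho=\Xi$ a.s. The first claim thus follows from Proposition~\ref{PropFreq}.

For continuous $f\geq0$, the c\`adl\`ag martingale $\rho_t(f)$ is absorbed at $0$. Using countably many $f$, we see that a.s.\ the closed support of $\rho_t$ is non-increasing in $t$. In particular, a denominator in (\ref{EqEves}) that vanishes once vanishes for ever.

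On paths with these two properties, the atoms, their extinction times and the limits (\ref{EqEves}) can all be computed along rational times. The atoms of the measures $\rho_q$ can be listed by countably many Borel functions. Definition~\ref{DefEves} then selects $\e^1,\e^2,\ldots$ from this list, one after another, by countably many Borel conditions.
\end{proof}

In particular, (E) does not depend on the version of the process. We next show that the Eves of a lookdown process are its initial types. The reason is the one found in~\cite{Labbe}: levels order the families by extinction time and in a size-biased way. See Foxall and Labossi\`ere~\cite{FL} for the same mechanism in finite populations.

\begin{proposition}\label{PropEves}
Assume \textup{(E)}. Let $\Pi$ be a regular $\Lambda$ flow and fix $s\in\R$. Almost surely:
\begin{enumerate}[\upshape(a)]
\item every sequence $\chi$ of distinct points of $[0,1]$ is the sequence of Eves of $(\cE_{s,s+t}(\Pi,\chi),t\geq0)$;
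\item for every $k\geq1$ there is $t>s$ such that $|\Pi_{s,t}(k)|>1-\sum_{j\leq k}|\Pi_{s,t}(j)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $s=0$. The measure $\cE_{0,t}(\Pi,\chi)$ gives mass $|\Pi_{0,t}(i)|$ to $\chi(i)$ and charges no other point. Whether (a) holds is therefore a property of the frequencies, which does not depend on $\chi$. So we may take for $\chi$ an independent uniform sequence $\xi$. The path is then $\Xi$, which has Eves $(\e^i)_{i\geq1}$ by (E).

\smallskip
\emph{Regime \CDI.} Almost surely, at each rational $t>0$ the exchangeable partition $\Pi_{0,t}$ has finitely many blocks, and so all of them have positive frequency. By the cocycle property the number of blocks is non-increasing in $t$. Thus $\Xi_t$ has finite support for every $t>0$. The $i$-th block is non-empty for small $t$, so the atoms of $\Xi$ are exactly the points $\xi(i)$. By right-continuity of the frequencies,
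\[ \zeta(\xi(i))=\sup\{t\in\Q_+:\Pi_{0,t}\text{ has at least }i\text{ blocks}\}. \]
These times are non-increasing in $i$, and they are distinct by (E). This proves (a). For (b), take $t>\zeta(\xi(k+1))$ with $|\Pi_{0,t}(k)|>0$. The right-hand side is then $0$.

\smallskip
\emph{Outside regime \CDI.} Fix $k$. When $\Xi_t$ has at least $k$ atoms, let $h_t=(h^1_t,\ldots,h^k_t)$ list the $k$ heaviest by decreasing mass, with ties broken by position, and set
\[ P_t:=\prod_{i=1}^k\frac{\Xi_t(\{h^i_t\})}{\Xi_t([0,1]\setminus\{h^1_t,\ldots,h^{i-1}_t\})}. \]
Otherwise set $P_t:=0$ and $h_t:=(0,\ldots,0)$. The distinct values of $\xi_t(1),\xi_t(2),\ldots$ appear in the order $\xi(1),\xi(2),\ldots$, because blocks are listed by least element. On the other hand, $P_t$ is the probability that the first $k$ distinct values of an i.i.d.\ sample from $\Xi_t$ are $h^1_t,\ldots,h^k_t$. Lemma~\ref{LemIID} therefore gives
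\[ \mathbb{P}\big(h_t=(\xi(1),\ldots,\xi(k))\big)\geq\mathbb{E}[P_t]. \]
By (\ref{EqEves}), a.s.\ $h_t=(\e^1,\ldots,\e^k)$ for large $t$, and $P_t\to1$. Letting $t\to\infty$ gives $\e^i=\xi(i)$ a.s.\ for $i\leq k$, which proves (a). Finally, (b) holds as soon as the $k$-th ratio in (\ref{EqEves}) exceeds $1/2$.
\end{proof}

\begin{remark}
In regime \CDI\ we have seen that the support of $\rho_t$ is finite and non-increasing for $t>0$. The extinction time of an atom is thus also the first positive time at which its mass vanishes, which is the form used in~\cite{Labbe}.
\end{remark}

\section{Unification}\label{SecUnif}

\subsection{Bridges from the lookdown process}

We use the randomised quantile transform~\cite[Proposition~2.1]{Ruschendorf}. Let $Y$ have distribution function $G$, let $U$ be an independent uniform variable, and set
\[ V=\Phi(G,Y,U):=G(Y-)+U\,\big(G(Y)-G(Y-)\big). \]
Then $V$ is uniform on $[0,1]$ and a.s.\ $Y=\min\{x:G(x)\geq V\}$. In other words, almost surely
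\begin{equation}\label{EqQuantile}
Y\leq x\iff V\leq G(x)\qquad\text{for all }x.
\end{equation}

Fix $t_1<\cdots<t_n$. Let $\Pi$ be a regular $\Lambda$ flow and let $U_1,\ldots,U_n$ be uniform sequences, all these objects being independent. We run the lookdown process, and at each time $t_k$ we replace the type of every particle by its quantile in the population. Precisely, set $V_1:=U_1$. Given $V_k$, let $G_{k,t}$ be the distribution function of $\cE_{t_k,t}(\Pi,V_k)$ for $t\geq t_k$, and if $k<n$ set
\[ V_{k+1}(j):=\Phi\big(G_{k,t_{k+1}},\,V_k(a_{t_k,t_{k+1}}(j)),\,U_{k+1}(j)\big),\qquad j\geq1 . \]
The next result does not require (E).

\begin{proposition}\label{PropCoupling}
Let $F$ be a $\Lambda$ flow of bridges.
\begin{enumerate}[\upshape(a)]
\item Each $V_k$ is a uniform sequence independent of $\Pi^{\geq t_k}$.
\item The families $(G_{k,t})$ and $(F_{t_k,t})$, indexed by $k\leq n$ and $t\geq t_k$, have the same finite-dimensional distributions.
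\item Almost surely, $\Pi_{t_k,t_l}(i)=\{j:G_{k,t_l}^{-1}(V_l(j))=V_k(i)\}$ for all $k\leq l$ and $i\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\Gamma_k:=(G_{k,t},t_k\leq t\leq t_{k+1})$ for $k<n$, and $\Gamma_n:=(G_{n,t},t\geq t_n)$. We prove by induction that
\begin{equation}\label{EqInd}
V_k\text{ is a uniform sequence, and }\Gamma_1,\ldots,\Gamma_{k-1},V_k\text{ are independent.}
\end{equation}
This holds for $k=1$. The variables in (\ref{EqInd}) depend only on $U_1,\ldots,U_k$ and on the events up to time $t_k$. They are therefore jointly independent of $\Pi^{\geq t_k}$ and of the later sequences $U_l$. Suppose that (\ref{EqInd}) holds for some $k<n$. The pair $(\Gamma_k,V_{k+1})$ is a function of $(V_k,\Pi^{\geq t_k},U_{k+1})$, so it is independent of $(\Gamma_1,\ldots,\Gamma_{k-1})$. By Lemma~\ref{LemIID}, given $\Gamma_k$ the variables $V_k(a_{t_k,t_{k+1}}(j))$ are i.i.d.\ with distribution function $G_{k,t_{k+1}}$. Hence $V_{k+1}$ is a uniform sequence given $\Gamma_k$, which is (\ref{EqInd}) for $k+1$.

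This proves (a). Since $\Gamma_n$ is a function of $(V_n,\Pi^{\geq t_n})$, it also shows that $\Gamma_1,\ldots,\Gamma_n$ are independent.

\smallskip
(b) By (\ref{EqQuantile}), almost surely for all $k<n$, $j$ and $x$,
\begin{equation}\label{EqKey}
V_k(a_{t_k,t_{k+1}}(j))\leq x\iff V_{k+1}(j)\leq G_{k,t_{k+1}}(x).
\end{equation}
Fix $t\geq t_{k+1}$. Replacing $j$ by $a_{t_{k+1},t}(j)$, we get
\[ \{j:V_k(a_{t_k,t}(j))\leq x\}=\{j:V_{k+1}(a_{t_{k+1},t}(j))\leq G_{k,t_{k+1}}(x)\}. \]
Lemma~\ref{LemIID} and the Glivenko-Cantelli theorem give the frequencies of both sets, a.s.\ for all $x$ at once. We obtain
\begin{equation}\label{EqCocycle}
G_{k,t}=G_{k+1,t}\circ G_{k,t_{k+1}}\quad\text{a.s.}
\end{equation}
Thus $(G_{k,t})$ is obtained by composition from the independent pieces $\Gamma_1,\ldots,\Gamma_n$. By (a) and Proposition~\ref{PropFreq}, each piece is a $\Lambda$-Fleming-Viot process run over the corresponding interval. By Definition~\ref{DefFoB}, $(F_{t_k,t})$ is obtained by the same compositions from independent pieces with the same laws.

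\smallskip
(c) The case $k=l$ is trivial. For $k<l$, iterating (\ref{EqKey}) and using (\ref{EqCocycle}) gives
\[ V_k(a_{t_k,t_l}(j))=\min\{x:G_{k,t_l}(x)\geq V_l(j)\}. \]
The right-hand side is the left-continuous inverse of $G_{k,t_l}$ at $V_l(j)$. The two inverses differ at countably many points only, and $V_l(j)$ is uniform and independent of $G_{k,t_l}$ by (\ref{EqInd}) and (\ref{EqCocycle}). So a.s.\ $V_k(a_{t_k,t_l}(j))=G_{k,t_l}^{-1}(V_l(j))$. The claim follows because the points $V_k(i)$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThFlow}]
By Proposition~\ref{PropEves}(a), $V_k$ is a.s.\ the sequence of Eves of $(dG_{k,t_k+t},t\geq0)$. By Lemma~\ref{LemMeas}, $V_k$ and $\e_{t_k}$ are the same measurable function of $(G_{k,t})_t$ and of $(F_{t_k,t})_t$ respectively. Parts (b) and (c) of Proposition~\ref{PropCoupling}, compared with (\ref{EqHat}), now give
\begin{equation}\label{EqLaw}
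\big(F_{t_k,t_l},\,\e_{t_k},\,\hat\Pi_{t_k,t_l}\big)_{k\leq l\leq n}\eqd\big(G_{k,t_l},\,V_k,\,\Pi_{t_k,t_l}\big)_{k\leq l\leq n},
\end{equation}
where partitions are viewed as sequences of subsets of $\N$. The times $t_1<\cdots<t_n$ were arbitrary. So the sets (\ref{EqHat}) a.s.\ form a partition listed by least element, and $\hat\Pi$ has the finite-dimensional distributions of $\Pi$. It is therefore a $\Lambda$ flow of partitions. For the second assertion take $t_1=s$, and recall that $V_1$ is a uniform sequence independent of $\Pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThMain}}

\emph{Existence.} Passing to the regular modification of $\hat\Pi$ affects neither (\ref{EqLaw}) nor Theorem~\ref{ThFlow}. By construction $dG_{k,t}=\cE_{t_k,t}(\Pi,V_k)$, so (\ref{EqLaw}) shows that $\rho_{s,t}=\cE_{s,t}(\hat\Pi,\e_s)$ a.s.\ for each pair $s\leq t$. Fix $s$. The left-hand side is c\`adl\`ag in $t$. So is the right-hand side, by Theorem~\ref{ThFlow} and Proposition~\ref{PropFreq}. This proves (\ref{EqMain}).

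\medskip
\noindent\emph{Uniqueness of the types.} The assumption on $\Pi'$ is unchanged by modification, so we may take $\Pi'$ regular. Fix $s$. Almost surely, the masses given to any point $x$ by $\cE_{s,t}(\Pi',\chi_s)$ and by $\rho_{s,t}$ agree at rational $t\geq s$. They are right-continuous in $t$ by Proposition~\ref{PropFreq} and Lemma~\ref{LemMeas}, so they agree at all $t\geq s$. Definition~\ref{DefEves} involves only these masses, so the two paths have the same Eves. Proposition~\ref{PropEves}(a) holds for all sequences $\chi$ at once, and thus gives $\chi_s=\e_s$ a.s. This is (i). It follows that for each $s$, almost surely
\begin{equation}\label{EqSame}
|\Pi'_{s,u}(i)|=\rho_{s,u}(\{\e^i_s\})=|\hat\Pi_{s,u}(i)|\qquad\text{for all }u\geq s\text{ and }i\geq1 .
\end{equation}

\medskip
\noindent\emph{Uniqueness of the flow.} Fix $s<t$. We work on the almost sure event where (\ref{EqSame}) holds from both starting times $s$ and $t$, and where Proposition~\ref{PropEves}(b) holds for $\hat\Pi$ from time $t$. Suppose that $A:=\hat\Pi_{s,t}(i)$ and $A':=\Pi'_{s,t}(i)$ differ for some $i$. Let $k$ be the least integer that lies in exactly one of them, say in $A$; the other case is symmetric. Choose $u>t$ such that the numbers $m_j:=|\hat\Pi_{t,u}(j)|=|\Pi'_{t,u}(j)|$ satisfy $m_k>1-\sum_{j\leq k}m_j$. By the cocycle property,
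\[ \hat\Pi_{s,u}(i)=\bigcup_{j\in A}\hat\Pi_{t,u}(j),\qquad\Pi'_{s,u}(i)=\bigcup_{j\in A'}\Pi'_{t,u}(j). \]
Frequencies are finitely additive, and $A$ and $A'$ coincide below $k$. Therefore
\[ |\hat\Pi_{s,u}(i)|\ \geq\sum_{j\in A,\,j<k}m_j+m_k\ >\sum_{j\in A',\,j<k}m_j+\Big(1-\sum_{j\leq k}m_j\Big)\ \geq\ |\Pi'_{s,u}(i)|, \]
which contradicts (\ref{EqSame}). Hence $\Pi'_{s,t}=\hat\Pi_{s,t}$ a.s. By Lemma~\ref{LemRegular}, two regular modifications of one flow are indistinguishable. This proves (ii).\qed

\section{Appendix}

Theorem~\ref{ThMain} uses the frequencies from one starting time at a time. Labb\'e also shows that the regular modification has frequencies from all starting times simultaneously. For completeness we give a direct proof of this fact.

\begin{lemma}
If $\Pi$ is a regular $\Lambda$ flow, then almost surely every block of every $\Pi_{s,t}$ has a frequency.
\end{lemma}

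\begin{proof}
Fix $i$ and let $W^n_{s,t}$ be the proportion of $[n]$ that lies in the same block of $\Pi_{s,t}$ as $i$. For fixed $s\leq t$ and $m\geq n$, de Finetti's theorem and Hoeffding's inequality give
\[ \mathbb{P}\big(|W^m_{s,t}-W^n_{s,t}|>n^{-1/3}\big)\leq C\exp(-c\,n^{1/3}), \]
with absolute constants $c,C>0$. Cut $(-n,n]$ into $2n^8$ cells of length $n^{-7}$. Events visible on $[2n]$ occur at rate at most $\binom{2n}{2}\Lambda([0,1])$, so the probability that some cell contains two of them is $O(n^{-2})$. If no cell does, each $\Pi_{s,t}$ with $-n\leq s\leq t\leq n$ agrees on $[2n]$ with some $\Pi_{p,q}$, where $p$ and $q$ are endpoints of cells. There are polynomially many triples $(p,q,m)$ with $n\leq m\leq2n$. By the Borel-Cantelli lemma, a.s.\ for all large $n$,
\[ |W^m_{s,t}-W^n_{s,t}|\leq n^{-1/3}\qquad\text{whenever }n\leq m\leq2n\text{ and }-n\leq s\leq t\leq n . \]
Summing over dyadic scales shows that $(W^n_{s,t})_n$ is a Cauchy sequence for all $s\leq t$.
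\end{proof}

\end{document}
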